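\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\px}{\partial_x}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On the rate of convergence to rarefaction waves for the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
We find the rate at which solutions of the one-dimensional compressible Navier--Stokes equations approach a rarefaction wave in the maximum norm. For smooth square integrable perturbations it is $t^{-1/3}$ for a barotropic gas and $t^{-1/4}$ for a heat-conducting gas. For perturbations that are also integrable it is $t^{-1/2}$ up to a logarithm. All three exponents are optimal. The results hold for every solution that obeys the bounds of the classical stability theorems, and they add no smallness condition on the wave or on the perturbation. The proof starts from the area inequality that Dong, Huang and Su used for scalar stochastic conservation laws. We rescale it by the current amplitude of the perturbation. This yields an approximate maximum principle in each characteristic field, which takes the place of the scalar maximum principle.

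\tableofcontents

\section{Introduction}

The large-time behavior of a viscous gas on the line is expected to be described by the Riemann problem for the Euler equations. For rarefaction waves this has been a theorem since 1986 \cite{MN86,KMN}. The energy method that proves it, however, only shows that the perturbation tends to zero. Rates are known for scalar equations, through the maximum principle, and for weak waves of systems with artificial viscosity, through Green's functions. In this paper we obtain rates for the Navier--Stokes equations themselves.

In Lagrangian coordinates, an ideal heat-conducting gas is governed by
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x,\\
&\Big(c_v\theta+\frac{u^2}{2}\Big)_t+(pu)_x=\Big(\frac{\kappa\theta_x+\mu uu_x}{v}\Big)_x,
\end{aligned}\right.\qquad p=\frac{R\theta}{v}.
\end{equation}
Here $v>0$ is the specific volume, $u$ the velocity and $\theta>0$ the temperature, and $\mu,\kappa,R,c_v$ are positive constants. A barotropic gas is governed by
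\begin{equation}\label{NS}
v_t-u_x=0,\qquad u_t+p(v)_x=\mu\Big(\frac{u_x}{v}\Big)_x,
\end{equation}
where $p$ is smooth and $p'<0<p''$. We write both systems as
\begin{equation}\label{cons}
U_t+f(U)_x=(B(U)U_x)_x,\qquad U(0,x)=U_0(x),\quad U_0(\pm\infty)=U_\pm ,
\end{equation}
with $U=(v,u,c_v\theta+u^2/2)$ or $U=(v,u)$. The associated Riemann problem is
\begin{equation}\label{riemann}
U_t+f(U)_x=0,\qquad U(0,x)=U_0^r(x):=\begin{cases}U_-,&x<0,\\ U_+,&x>0.\end{cases}
\end{equation}
We suppose that its solution $U^r=U^r(x/t)$ consists of a backward and a forward rarefaction fan, without vacuum. The fans may have any strength, and either or both may be trivial. \textit{We ask how fast $\|U(t)-U^r(t)\|_{L^\infty}$ tends to zero.}

Let $U_0-U_0^r\in L^2(\R)$ and $\px U_0\in L^2(\R)$, with $v_0$ and $\theta_0$ bounded away from zero. Solutions are the usual strong ones: $U-U_0\in C([0,\infty);H^1)$ and $u_{xx},\theta_{xx}\in L^2_{\rm loc}([0,\infty);L^2)$. We call a global solution \emph{stable} if it has the following properties.
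\begin{enumerate}
\item[(H1)] $U$ stays in a compact subset of the state space, and $\sup_{t>0}\|U(t)-U^r(t)\|_{L^2}<\infty$.
\item[(H2)] $\|U_x(t)\|_{L^2}^2\le h(t)+C(1+t)^{-1}$ for some $h\in L^1\cap L^\infty(0,\infty)$.
\item[(H3)] $\|U(t)-U^r(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{enumerate}
These are the conclusions of the known stability theorems. Those theorems compare $V=(v,u,\theta)$, or $V=(v,u)$, with a smooth wave $\widetilde V$ built from the inviscid Burgers equation. They give (H3), positive upper and lower bounds for $v$ and $\theta$, and
\[
\sup_{t\ge0}\|V-\widetilde V\|_{H^1}^2+\int_0^\infty\|\px(V-\widetilde V)\|_{L^2}^2\,dt<\infty .
\]
One has $\|\widetilde V_x\|_{L^2}^2\le C(1+t)^{-1}$. By the $L^1$ contraction for the Burgers equation, $\widetilde V$ stays at bounded distance from the exact wave in $L^1\cap L^\infty$. Hence (H1) and (H2) hold as well. In particular, \eqref{cons} has a unique global solution, and it is stable, in each of the following cases.
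\begin{enumerate}
\item[(a)] System \eqref{NS} with $p=v^{-\gamma}$, $1\le\gamma\le2$, for every rarefaction wave and all data as above \cite{MN92}. More general pressure laws are treated in \cite{NYZ}.
\item[(b)] System \eqref{NSF} for a wave of any strength, if $V_0-\widetilde V(0)$ is small in $H^1$ \cite{KMN,NYZ}.
\item[(c)] System \eqref{NSF} with $U_-=U_+$, for all data as above \cite{LL}.
\end{enumerate}
Large perturbations of nontrivial waves for \eqref{NSF} are treated in \cite{NYZ} when $R/c_v$ is small, and in \cite{HW} when the wave is weak.

\subsection{Main Results}

Throughout the paper we set
\[
m=3\quad\text{for \eqref{NS}},\qquad m=4\quad\text{for \eqref{NSF}}.
\]
First, we obtain a rate without any spatial decay of the perturbation beyond square integrability.

\begin{theorem}\label{th1}
Let $U$ be a solution of \eqref{NS} or \eqref{NSF} satisfying {\rm(H1)--(H3)}, and let $\px U_0\in H^3(\R)$. Then
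\[
\|U(t)-U^r(t)\|_{L^\infty(\R)}\le C\,t^{-1/m},\qquad t\ge2 .
\]
\end{theorem}

Second, an integrable perturbation decays like the heat kernel, up to a logarithm. Its $L^1$ norm need not be small.

\begin{theorem}\label{th2}
Under the assumptions of Theorem {\rm\ref{th1}}, let also $U_0-U_0^r\in L^1(\R)$. Then, for $t\ge 2$,
\[
\|U(t)-U^r(t)\|_{L^\infty(\R)}\le
\begin{cases}C\,t^{-1/2}\ln^{1/2}t&\text{for \eqref{NS}},\\ C\,t^{-1/2}\ln t&\text{for \eqref{NSF}}.\end{cases}
\]
\end{theorem}

Third, the powers of $t$ cannot be improved, even for small data.

\begin{theorem}\label{th3}
Let $U_*$ be a smooth initial datum equal to $U_\pm$ near $\pm\infty$.
\begin{enumerate}
\item[\rm(i)] There are $\psi$, arbitrarily small in $H^4$, such that a stable solution with datum $U_*+\psi$ satisfies $\limsup_{t\to\infty}t^\beta\|U(t)-U^r(t)\|_{L^\infty}=\infty$ for all $\beta>1/m$.
\item[\rm(ii)] There are $\psi$, arbitrarily small in $H^4\cap L^1$, for which the same holds for all $\beta>1/2$.
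\end{enumerate}
\end{theorem}

\begin{remark}
In cases {\rm(a)--(c)} the theorems are unconditional. For example, they give the optimal exponents for the gas $p=v^{-\gamma}$, $1\le\gamma\le2$, with arbitrarily strong waves and arbitrarily large data. The constants $C$ depend on the solution. We ask for three more derivatives of the data than the stability theorems do, and we do not claim that the logarithms in Theorem {\rm\ref{th2}} are necessary.
\end{remark}

\noindent\textbf{Applications:} The choice $U_-=U_+$ gives decay rates to a constant state for large data, and so quantifies the theorem of Li and Liang \cite{LL}. Also, $U(t/\varepsilon,x/\varepsilon)$ solves the equations with coefficients $\varepsilon\mu$ and $\varepsilon\kappa$. At each fixed $t>0$, Theorem \ref{th2} therefore gives the rate $\varepsilon^{1/2}|\ln\varepsilon|$ in the zero dissipation limit for the data $U_0(x/\varepsilon)$.

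\subsection{Main Difficulties and Strategies}

\subsubsection{Main Difficulties}

\paragraph{The Absence of a Maximum Principle}
For a scalar viscous conservation law with conservative noise, Dong, Huang and Su \cite{DHS} derive the rate $t^{-1/4+\epsilon}$ for perturbations that need not be integrable. They combine the maximum principle and $L^p$ energy estimates with an \emph{area inequality}. The latter bounds $X(t)=\|\phi_x\|_{L^2}^2$, where $\phi$ is the perturbation, by means of a differential inequality and a logarithmic bound on the area $\int X\,dt$. For \eqref{cons} the area bound is (H2), but there is no maximum principle and no exact $L^p$ estimate.

\paragraph{Supercritical Nonlinearity}
Square integrable perturbations can steepen into weak shocks at arbitrarily late times. Accordingly, the quadratic flux only allows an inequality of the type $\dot X\le CX^{5/3}$. A peak of $X$ of height $\varepsilon$ then needs area only of order $\varepsilon^{1/3}$. Thus the area bound alone says nothing about when such peaks stop occurring.

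\paragraph{Coupling of the Fields}
The viscosity matrix is degenerate and is not diagonal in characteristic variables. System \eqref{NSF} has no coordinate system of Riemann invariants. Finally, a strong fan couples the fields by an amount of order one.

\subsubsection{Strategies}
\begin{enumerate}
\item \textbf{An area inequality at the scale of the amplitude.} Suppose that $|\phi|\le a$ around time $T$. As in \cite{DHS}, we interpolate the nonlinear terms against the maximum norm, but we keep every power of $a$. The resulting differential inequality is linear, and its source is the area. It shows that each spatial derivative gains a factor $a$ (Lemma \ref{area}).

\item \textbf{Halving the amplitude.} With this gain, each characteristic component solves a scalar drift--diffusion equation, up to errors whose total effect is much smaller than $a$. The energy flux across the backward diffusion of that equation controls the cube of an acoustic component. The entropy component decays by diffusion. So the amplitude is halved between $T/2$ and $3T/2$ unless $a\le CT^{-1/m}$ (Proposition \ref{halving}).

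\item \textbf{A maximum principle for the primitive.} For integrable data, the primitive of $\phi$ takes over the role of the energy. We show that it grows at most logarithmically, by means of weights that absorb the coupling caused by the fans (Lemma \ref{growth}).
\end{enumerate}

\subsection{Related Literature}

For scalar equations, convergence to rarefaction waves is due to Il'in and Oleinik \cite{IO}, and rates to Harabetian \cite{Ha} and Hattori and Nishihara \cite{HN}. The area inequality was introduced in \cite{DHS0} and developed in \cite{DHS}. We take the idea from these two papers and prove the version that we need.

For the Navier--Stokes equations, stability of weak waves was proved in \cite{MN86,KMN,LX}. Strong waves and large data are treated in \cite{MN92,NYZ,HW,LL}. These results give no rate. Near a constant state, Kawashima \cite{Ka87} and Liu and Zeng \cite{LZ} obtained the rate $t^{-1/2}$, together with finer asymptotics, for data that are small in $L^1$ and in a Sobolev norm.

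The closest earlier result that we know of is that of Szepessy and Zumbrun \cite{SZ}. They consider weak rarefaction waves of strictly parabolic systems under small localized perturbations. By pointwise Green's function estimates, they find error waves of amplitude $O(t^{-1/2}\ln^{1/2}t)$ in genuinely nonlinear fields and $O(t^{-1/2}\ln t)$ in linearly degenerate ones. Theorem \ref{th2} gives the same bounds in the maximum norm for physical viscosity, strong waves and large data. We know of no earlier counterpart of Theorem \ref{th1} for systems, even when $U_-=U_+$.

Several classical tools enter the proof. The cross term in our energy is Kawashima's \cite{Ka83}. The interaction functional is of the type used by Glimm \cite{Gl} and, for viscous systems, by Bianchini and Bressan \cite{BB}. Integrating against the solution of a linearized adjoint equation is the method of Evans \cite{Ev}. Here it serves as a viscous version of Dafermos' backward characteristics \cite{Da}. Weights for strong rarefaction waves appear in the inviscid theory of Lewicka \cite{Le}.

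\subsection{Organization of the Paper}
\begin{itemize}
\item \textit{Section 2} contains the high-order energy estimates and the area inequality.
\item \textit{Section 3} proves that the amplitude contracts, and deduces Theorem \ref{th1}.
\item \textit{Section 4} bounds the primitive and proves Theorem \ref{th2}.
\item \textit{Section 5} is an appendix on uniform regularity and on the proof of Theorem \ref{th3}.
\end{itemize}

\section{A Priori Estimates and the Area Inequality}

\subsection{Set Up and A Priori Estimates}

In Sections 2--4, $U$ is a fixed solution as in Theorem \ref{th1}. We write $\|\cdot\|_q$ for the norm of $L^q(\R)$ and $\|\cdot\|=\|\cdot\|_2$. Formulas are written for \eqref{NSF}. For \eqref{NS} one deletes the temperature and the index $0$ below.

Let $V=(v,\omega)$ with $\omega=(u,\theta)$. Then
\begin{equation}\label{Veq}
V_t+\mathsf AV_x=\mathsf BV_{xx}+Q,\qquad
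\mathsf A=\begin{pmatrix}0&-1&0\\ p_v&0&p_\theta\\ 0&p/c_v&0\end{pmatrix},\quad
\mathsf B={\rm diag}\Big(0,\frac\mu v,\frac{\kappa}{c_vv}\Big).
\end{equation}
Here $Q$ is bilinear in $(V_x,\omega_x)$, with coefficients depending on $V$, and its first component is zero. The matrix $S={\rm diag}(-p_v,1,c_v/\theta)$ is positive, and $S\mathsf A$ is symmetric.

The matrix $A=f'(U)$ has eigenvalues $\lambda_-<\lambda_0=0<\lambda_+$. Fix smooth right and left eigenvectors with $\ell_jr_k=\delta_{jk}$. We take $\ell_0=\nabla s$, where $s(U)=R\ln v+c_v\ln\theta$ is the entropy. Set
\[
\gamma_{jkl}=\ell_jf''(r_k,r_l),\qquad \nu_{jk}=\ell_jBr_k .
\]
The acoustic fields are genuinely nonlinear: $\gamma_{iii}=\nabla\lambda_i\cdot r_i\ne0$ for $i=\pm$. Moreover $\nu_{jj}>0$ for all $j$. Indeed, the pair $(A,B)$ is conjugate to $(\mathsf A,\mathsf B)$, so $\nu_{jj}=(S\mathsf B\mathsf r\cdot\mathsf r)/(S\mathsf r\cdot\mathsf r)$ for an eigenvector $\mathsf r$ of $\mathsf A$, and $(1,0,0)$ is not an eigenvector.

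Let $\chi$ be an even smooth probability density supported in $[-1,1]$. For $t\ge1$ put $\xi=x/t$ and
\[
\bar U(t,x)=\int\chi(y)\,U^r(\xi-t^{-1/2}y)\,dy,\qquad \phi=U-\bar U .
\]
The state space is convex, so $U$ and $\bar U$ stay in a fixed compact convex subset of it. Let $\one$ be the indicator of $\{|x|\le C_*t\}$, where $C_*$ is so large that $\bar U=U^r=U_\pm$ outside this set.

\begin{Lemma}\label{wave}
For $t\ge1$ and $k\ge1$,
\begin{enumerate}
\item[\rm(i)] $|\bar U-U^r|\le Ct^{-1/2}\one$ and $|\px^k\bar U|\le C_kt^{-(k+1)/2}\one$;
\item[\rm(ii)] $|\bar U_t+\xi\bar U_x|+|\bar U_t+A(\bar U)\bar U_x|\le Ct^{-3/2}\one$;
\item[\rm(iii)] $\bar U_t+f(\bar U)_x=e_x$, where $|e|\le Ct^{-1}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) holds because $U^r$ is Lipschitz in $\xi$. With $\xi'=\xi-t^{-1/2}y$ we have
\[
\bar U_x=t^{-1}\int\chi\,(U^r)'(\xi')\,dy,\qquad \bar U_t+\xi\bar U_x=\tfrac12t^{-3/2}\int y\chi\,(U^r)'(\xi')\,dy .
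\]
Since $(A(U^r(\xi'))-\xi')(U^r)'(\xi')=0$ a.e., (ii) follows. The identity in (iii) holds with
\[
e=f(\bar U)-\int\chi\,f(U^r(\xi'))\,dy-\tfrac12t^{-1/2}\int y\chi\,\big(U^r(\xi')-\bar U\big)\,dy .
\]
Here $U^r(\xi')-\bar U=O(t^{-1/2})$ has zero mean with respect to $\chi\,dy$. Taylor's formula gives $e=O(t^{-1})$.
\end{proof}

By (H1), (H3) and Lemma \ref{wave}(i),
\begin{equation}\label{basic}
\sup_{t\ge1}\|\phi(t)\|<\infty,\qquad \fa(t):=\sup_{t'\ge t}\|\phi(t')\|_\infty\to0\quad\text{as }t\to\infty .
\end{equation}

\begin{Lemma}\label{reg}
We have $\sup_{t\ge0}\|V_x(t)\|_{H^3}<\infty$, and $\|V_x\|_\infty+\|V_{xx}\|_\infty\to0$ as $t\to\infty$.
\end{Lemma}
The proof is in Appendix \ref{appreg}.

Let $\delta\in(0,\frac12)$ be a small number, to be fixed in Proposition \ref{halving}. Choose $T_\delta\ge2\delta^{-2}$ such that
\[
\int_{T_\delta/2}^\infty h\,dt\le\delta^2,\qquad \|V_x(t)\|_\infty+\|V_{xx}(t)\|_\infty\le\delta\quad\text{for }t\ge T_\delta/2 .
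\]

\begin{dfn}\label{adm}
A pair $(a,T)$ is \emph{admissible} if
\[
T\ge T_\delta,\qquad \fa(T/2)\le a\le\delta^2,\qquad a^2T\ge\delta^{-3}\ln T .
\]
We then put $\tau=\delta^2T$, $I=[T-\tau,T+\tau]$ and $J=[T,T+\tau]$.
\end{dfn}

Up to and including Proposition \ref{halving}, $(a,T)$ is an admissible pair and $\delta$ is sufficiently small. The constants $c,C>0$, and those implied by $O(\cdot)$, may depend on the solution \emph{but not on $\delta$, $a$ or $T$}. By the definition and (H2),
\begin{equation}\label{window}
\|\phi\|_\infty\le a\ \text{ on }I,\qquad T^{-1}\le\delta^3a^2,\qquad \int_I\|V_x\|^2dt\le C\delta^2 .
\end{equation}

\subsection{High-Order Energy Estimates}

A \emph{monomial of order $n$} is a product of components of $\px^{n_1}V,\dots,\px^{n_q}V$, where $n_i\ge1$ and $\sum n_i=n$. We write $\cP_n$ for any sum of such monomials with $q\ge2$ factors, multiplied by smooth functions of $V$. Let $\Pi_n$ be the largest $L^2$ norm of a monomial of order $n$ with $q\ge2$, and let
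\[
\cK_n=\|\px^nV\|+a^{n-1}\|V_x\| .
\]

\begin{Lemma}\label{prod}
On $I$, for $k=1,2,3$, we have $\Pi_{k+1}\le Ca\,\cK_{k+1}$ and $\Pi_{k+2}\le C\delta\,\cK_{k+1}$.
\end{Lemma}
\begin{proof}
Let $n=k+1$. For $g$ of mean zero on $(0,1)$, the Gagliardo--Nirenberg and Poincar\'e inequalities give
\[
\|\partial^jg\|_{2n/j}\le C\|g\|_\infty^{1-j/n}\big(\|\partial^ng\|+\|g'\|\big)^{j/n},\qquad 1\le j\le n .
\]
By H\"older's inequality, a monomial in $g$ of order $n$ with $q$ factors has $L^2$ norm at most $C\|g\|_\infty^{q-1}(\|\partial^ng\|+\|g'\|)$. Now divide $\R$ into intervals of length $1/a$. On each of them the oscillation of $V$ is at most $C(a+(aT)^{-1})\le Ca$. Apply the rescaled inequality to $V$ minus its mean, square, and sum over the intervals. This proves the first bound.

If a monomial of order $k+2\le5$ has a factor of order one, that factor is bounded by $\delta$. The product of the others has norm at most $C\cK_{k+1}$. The remaining monomials are of the types $V_{xx}V_{xx}$ and $V_{xx}V_{xxx}$. By the Gagliardo--Nirenberg inequality on $\R$, applied to $V_x$, their norms are at most $C\|V_x\|_\infty\|\px^{k+1}V\|$.
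\end{proof}

\begin{Lemma}\label{energy}
For $k=1,2,3$ there is a functional $\cE_k$, comparable to $\|\px^kV\|^2+\|\px^{k+1}V\|^2$, such that on $I$
\begin{equation}\label{diffineq}
\frac{d}{dt}\cE_k+ca^2\cE_k+c\|\px^{k+1}V\|^2\le Ca^{2k}\|V_x\|^2 .
\end{equation}
\end{Lemma}
\begin{proof}
Let $n\in\{k,k+1\}$ and $Y=\px^nV$. By \eqref{Veq},
\[
Y_t+\mathsf AY_x=(\mathsf BY_x+G)_x+F,
\]
where $F$ and $G$ are of type $\cP_{n+1}$ and the first component of $G$ is zero. Hence
\begin{align*}
\frac d{dt}\int SY\cdot Y+2\int S\mathsf BY_x\cdot Y_x
={}&\int\big(S_t+(S\mathsf A)_x\big)Y\cdot Y+2\int SY\cdot F\\
&-2\int S_xY\cdot(\mathsf BY_x+G)-2\int SY_x\cdot G .
\end{align*}
As $S$ is diagonal, $Y_x$ enters the right side only through $\px^{n+1}\omega$. We substitute \eqref{Veq} in $S_t=S'(V)V_t$ and use Young's inequality:
\begin{equation}\label{sym}
\frac d{dt}\int SY\cdot Y+c\|\px^{n+1}\omega\|^2\le C\big(\|\px^nV\|\Pi_{n+1}+\Pi_{n+1}^2\big)+\int\big(S'(V)\mathsf BV_{xx}\big)Y\cdot Y .
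\end{equation}
For $n=k+1$ the last integral is at most $C\delta\|\px^{k+1}V\|^2$. For $n=k$ we integrate it by parts and bound it by $C(\|\px^{k+1}V\|\Pi_{k+1}+\Pi_{k+1}^2)$.

Next, $v_t=u_x$ and
\[
\px^ku_t=-p_v\px^{k+1}v-p_\theta\px^{k+1}\theta+\frac\mu v\px^{k+2}u+\cP_{k+1}+\cP_{k+2}.
\]
Since $p_v<0$, it follows that
\begin{equation}\label{cross}
-\frac d{dt}\int\px^ku\,\px^{k+1}v+c\|\px^{k+1}v\|^2\le C\big(\|\px^{k+1}\omega\|^2+\|\px^{k+2}\omega\|^2+\Pi_{k+1}^2+\Pi_{k+2}^2\big).
\end{equation}
For a small constant $\varepsilon_0>0$ define
\[
\cE_k=\sum_{n=k}^{k+1}\int S\px^nV\cdot\px^nV-\varepsilon_0\int\px^ku\,\px^{k+1}v .
\]
By \eqref{sym}, \eqref{cross} and Lemma \ref{prod},
\[
\frac d{dt}\cE_k+c\|\px^{k+1}V\|^2\le Ca\|\px^kV\|\,\cK_{k+1}+C\delta\,\cK_{k+1}^2 .
\]
For every $\varepsilon>0$, interpolation gives $a\|\px^kV\|\le\varepsilon\|\px^{k+1}V\|+C_\varepsilon a^k\|V_x\|$. With $\varepsilon$ and $\delta$ small, the terms in $\|\px^{k+1}V\|^2$ on the right are absorbed. The same interpolation shows that $a^2\cE_k\le C\cK_{k+1}^2$, and \eqref{diffineq} follows.
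\end{proof}

\subsection{The Area Inequality}

The source in \eqref{diffineq} is the function whose area is controlled by \eqref{window}.

\begin{Lemma}[Area inequality]\label{area}
We have
\begin{equation}\label{area1}
\sup_J\|\px^kU\|\le C\delta a^k\quad(1\le k\le3),\qquad \int_J\|\px^{k+1}U\|^2dt\le C\delta^2a^{2k}\quad(0\le k\le3).
\end{equation}
Moreover, for $1\le k\le 3$,
\begin{equation}\label{area2}
\sup_J\|U_x\|_\infty\le C\delta a^{3/2},\qquad\int_J\|\px^kU\|_\infty^2dt\le C\delta^2a^{2k-1},\qquad \int_J\|U_x\|_4^4\,dt\le C\delta^2a^4 .
\end{equation}
\end{Lemma}
\begin{proof}
By Lemma \ref{reg}, $\cE_k(T-\tau)\le C$. For $t\in J$, \eqref{diffineq} and \eqref{window} give
\[
\cE_k(t)\le Ce^{-ca^2\tau}+Ca^{2k}\int_I\|V_x\|^2dt\le C\delta^2a^{2k},
\]
because $e^{-ca^2\tau}\le T^{-c/\delta}\le T^{-3}\le\delta^2a^6$ for small $\delta$. Integrating \eqref{diffineq} over $J$, we obtain \eqref{area1} with $V$ in place of $U$. It transfers to $U$ by Lemma \ref{prod}, since $\px^nU=U'(V)\px^nV+\cP_n$. The first two bounds in \eqref{area2} follow from $\|g\|_\infty^2\le2\|g\|\|g_x\|$. The third follows from $\Pi_2\le Ca\cK_2$.
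\end{proof}

\section{Decay via Contraction of the Amplitude}

\subsection{The Wave Decomposition}

We work on $J\times\R$. Unless stated otherwise, $\lambda_j,\ell_j,r_j,\gamma_{jkl},\nu_{jk}$ are evaluated at $\bar U$. By Lemma \ref{wave}, their first derivatives are $O(T^{-1}\one)$ and their second $x$-derivatives are $O(T^{-3/2}\one)$. Define
\[
w_j=\ell_j\phi,\qquad y_j=\ell_jU_x,\qquad D_j=\partial_t+\lambda_j\px ,
\]
and the error terms
\begin{gather*}
\cG=|U_x|+T^{-1}\one,\qquad \cN_0=|U_x|^2+a^2|U_x|+a|U_{xx}|+|U_{xxx}|,\\
\cN=\cN_0+T^{-1}|\phi|+T^{-3/2}\one .
\end{gather*}
We use $T^{-1}\le a^2$ and $|U_x|\le a$ without further mention. By Lemma \ref{wave}(ii),
\[
\phi_t+A(\bar U)\phi_x=-\big(A(U)-A(\bar U)\big)U_x+(B(U)U_x)_x+O(T^{-3/2}\one).
\]
We multiply this equation, and also the $x$-derivative of \eqref{cons}, by $\ell_j$, and expand around $\bar U$. This gives
\begin{align}
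D_jw_j&=-\sum_{k,l}\gamma_{jkl}w_ky_l+\sum_k\nu_{jk}\px y_k+O(\cN),\label{weq}\\
D_jy_j&=O(\cN_0).\label{yeq}
\end{align}
Directly from the definitions,
\begin{equation}\label{wy}
\px w_j=y_j+O(T^{-1}\one),\qquad \px^2w_j=\px y_j+O(\cN),\qquad \px^2y_j=O(\cN_0).
\end{equation}
Let $J'=[t_1,t_2]\subset J$ have length $\tau'$, and let $\iint$ denote the integral over $J'\times\R$. Put
\[
\Gamma=1+\delta a^2\sqrt{\tau'} .
\]
Lemma \ref{area}, \eqref{basic}, the relation $\tau=\delta^2T$ and the Cauchy--Schwarz inequality give
\begin{gather}
\int_J\|\cG\|^2dt\le C\delta^2,\qquad\int_J\|\cG\|_\infty^2dt\le C\delta^2a,\qquad\int_J\|\cN_0\|^2dt\le C\delta^2a^4,\label{err1}\\
\iint|\phi|\,\cN\le C\Gamma,\qquad\int_{J'}\|\cN\|_\infty dt\le C\delta^2a+C\delta a^{5/2}\sqrt{\tau'}.\label{err2}
\end{gather}

\begin{Lemma}[Energy of one field]\label{local}
Let $\psi$ be one of $w_j$, $\max(w_j,0)$, $\min(w_j,0)$, and let
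\begin{equation}\label{flux}
q=\lambda_j\psi^2+\frac23\gamma_{jjj}\psi^3+2\psi^2\sum_{l\ne j}\gamma_{jjl}w_l-2\psi\sum_k\nu_{jk}y_k .
\end{equation}
Then $\partial_t\psi^2+\px q=g$, where $\iint|g|\le C\Gamma$.
\end{Lemma}
\begin{proof}
By \eqref{wy} we may replace $w_ky_l$ by $w_k\px w_l$ in \eqref{weq}. Multiply by $2\psi$. In the terms with $k=j$ use
\[
2\psi w_j\px w_j=\tfrac23\px\psi^3,\qquad 2\psi w_j\px w_l=\px(2\psi^2w_l)-4\psi w_l\px\psi .
\]
In the viscous terms use $\psi\px y_k=\px(\psi y_k)-y_k\px\psi$. Derivatives of the coefficients contribute $O(|\phi|\cN)$. We find
\[
|g|\le C\Big(|\phi|\,\cN+\cG^2+\cG\sum_{k\ne j}|w_jw_k|\Big).
\]
Let $\mathcal B=\sum_{j\ne k}\iint w_j^2w_k^2$, which is finite. By \eqref{err1} and \eqref{err2},
\begin{equation}\label{gB}
\iint|g|\le C\big(\Gamma+\sqrt{\mathcal B}\big).
\end{equation}
It remains to show that $\mathcal B\le C\Gamma$. Write $q_j,g_j$ for $q,g$ when $\psi=w_j$. If $\lambda_j>\lambda_k$, then by \eqref{basic}
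\[
\frac d{dt}\int_{x<x'}w_j^2(x)w_k^2(x')\,dx\,dx'=\int(q_kw_j^2-q_jw_k^2)\,dx+O\big(\|g_j\|_1+\|g_k\|_1\big).
\]
For small $a$, the integrand on the right is at most $-cw_j^2w_k^2+Ca|w_jw_k|\cG$. The double integral on the left is bounded. Integrating over $J'$ and using \eqref{gB}, we get $\mathcal B\le C(\Gamma+\sqrt{\mathcal B})$. Hence $\mathcal B\le C\Gamma$.
\end{proof}

\subsection{Estimates Along Backward Diffusions}

Fix an index $i$ and put $\nu=\nu_{ii}$. We consider operators
\begin{equation}\label{L}
L=\partial_t+b\,\px-\nu\,\px^2,\qquad |b-\lambda_i|\le Ca,
\end{equation}
where $b$ is a smooth function of $(\bar U,\phi)$. An \emph{adjoint density} on $J'$ is the solution of the backward problem
\[
\rho_t+(b\rho)_x+(\nu\rho)_{xx}=0
\]
whose value at $t_2$ is a smooth compactly supported probability density. Then $\rho(t)$ is a probability density for all $t\in J'$. For bounded $z$ with bounded derivatives,
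\begin{equation}\label{dual}
\frac d{dt}\int\rho z\,dx=\int\rho\,Lz\,dx .
\end{equation}
The function $P=\int_{-\infty}^x\rho$ takes values in $[0,1]$ and satisfies $P_t=-b\rho-(\nu\rho)_x$. If $\eta_t+q_x=g$, then
\[
\frac d{dt}\int P\eta\,dx=\int Pg\,dx+\int\rho\,(q-b\eta+\nu\eta_x)\,dx,
\]
and therefore
\begin{equation}\label{traceid}
\Big|\iint\rho\,(q-b\eta+\nu\eta_x)\Big|\le2\sup_{J'}\|\eta\|_1+\iint|g| .
\end{equation}

\begin{Lemma}[Transversal fields]\label{trace}
For every adjoint density of \eqref{L} and every $j\ne i$,
\[
\iint\rho\,w_j^2\le C\Gamma,\qquad\iint\rho\,y_j^2\le C\delta^2a^2 .
\]
\end{Lemma}
\begin{proof}
The difference $\lambda_j-\lambda_i$ has a fixed sign and is bounded away from zero. Take $\eta=w_j^2$ and $q$ from \eqref{flux}. Then
\[
q-b\eta+\nu\eta_x=\big(\lambda_j-\lambda_i+O(a)\big)w_j^2+O(|w_j|\cG).
\]
The first bound follows from \eqref{traceid}, Lemma \ref{local}, Young's inequality and \eqref{err1}.

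For the second, take $\eta=y_j^2$ and $q=\lambda_j\eta-\nu\eta_x$. The integrand in \eqref{traceid} becomes $\rho(\lambda_j-b)y_j^2$. By \eqref{yeq} and \eqref{wy}, $|g|\le C(|U_x|\cN_0+|U_{xx}|^2)$. Hence \eqref{area1} and \eqref{err1} bound the right side of \eqref{traceid} by $C\delta^2a^2$.
\end{proof}

We treat integrable perturbations at the same time. If $U_0-U_0^r\in L^1$, the function
\[
\Phi(1,x)=\int_{-\infty}^x\big[U_0-U_0^r+(U^r-\bar U)(1)\big]dx'+\int_0^1\big[f(U^r)-f(U)+B(U)U_x\big](t,x)\,dt
\]
is a bounded primitive of $\phi(1)$. Extend it to $t\ge1$ by
\begin{equation}\label{Phi}
\Phi_t=-f(U)+f(\bar U)+B(U)U_x-e .
\end{equation}
Then $\Phi_x=\phi$ by Lemma \ref{wave}(iii), and $\Phi$ is bounded on bounded time intervals. We set
\[
N=1+\sup_J\|\Phi\|_\infty ,
\]
with the convention $N=\infty$ if $U_0-U_0^r\notin L^1$. For $N<\infty$ define
\[
W_i=\ell_i\Phi,\qquad Z_i=W_i-\sum_{k\ne i}\frac{\nu_{ik}}{\lambda_i-\lambda_k}\,w_k,\qquad
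\tilde\gamma_{ikl}=\int_0^1(1-\vartheta)\,\ell_if''(\bar U+\vartheta\phi)(r_k,r_l)\,d\vartheta .
\]
Note that $\tilde\gamma_{ikl}=\frac12\gamma_{ikl}+O(a)$.

\begin{Lemma}\label{Zlem}
Let $N<\infty$. For every operator \eqref{L},
\begin{equation}\label{Zeq}
LZ_i=(D_i\ell_i)\Phi+(b-\lambda_i)w_i-\sum_{k,l}\tilde\gamma_{ikl}w_kw_l+O(\cM),
\end{equation}
where $\int_{J'}\|\cM\|_\infty dt\le C\big(1+aN+\delta a^{3/2}\sqrt{\tau'}\big)$.
\end{Lemma}
\begin{proof}
Put $\cM=a|U_x|+|U_{xx}|+|U_{xxx}|+(1+aN)T^{-1}$. The integral bound follows from \eqref{area2}. Also $\cN+NT^{-3/2}\le C\cM$. By \eqref{Phi} and Taylor's formula,
\[
D_iW_i=(D_i\ell_i)\Phi-\sum_{k,l}\tilde\gamma_{ikl}w_kw_l+\sum_k\nu_{ik}y_k+O(\cM),\qquad \px^2W_i=y_i+O(\cM).
\]
By \eqref{weq} and \eqref{wy}, $(D_i-\nu\px^2)w_k=(\lambda_i-\lambda_k)y_k+O(\cM)$. So all the terms $\nu_{ik}y_k$ cancel in $(D_i-\nu\px^2)Z_i$. Finally $\px Z_i=w_i+O(\cG+NT^{-1})$, which gives $(b-\lambda_i)\px Z_i=(b-\lambda_i)w_i+O(\cM)$.
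\end{proof}

\subsection{The Acoustic and Entropy Fields}

\begin{Lemma}[Acoustic fields]\label{acoustic}
Let $\tau'=\min(\tau,\delta^{-1}a^{-3})$. For $i=\pm$,
\[
\|w_i(T+\tau)\|_\infty\le C\delta^{1/2}a+C\min\big\{(\tau')^{-1/3},\,(N/\tau')^{1/2}\big\}.
\]
\end{Lemma}
\begin{proof}
Let $t_2=T+\tau$ and $J'=[t_2-\tau',t_2]$. Then $\Gamma\le2$. In \eqref{L} take
\[
b=\lambda_i+\sum_k\gamma_{iki}w_k ,
\]
and let $\rho$ be any adjoint density.

\textbf{Step 1. An approximate maximum principle.} By \eqref{weq}--\eqref{wy},
\[
Lw_i=-\sum_{l\ne i}\sum_k\gamma_{ikl}w_ky_l+\sum_{k\ne i}\nu_{ik}\px y_k+O(\cN),
\]
and, for $k\ne i$,
\[
Ly_k=(\lambda_i-\lambda_k)\px y_k+O(\cN),\qquad L(w_iw_k)=(\lambda_i-\lambda_k)w_iy_k+O(\cN).
\]
In the last formula we used $|\phi|(a|U_x|+|U_{xx}|+T^{-1})+\cG^2\le C\cN$. Consequently the function
\[
z=w_i+\sum_{k\ne i}\frac{\gamma_{iik}w_iw_k-\nu_{ik}y_k}{\lambda_i-\lambda_k}
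\]
satisfies
\[
Lz=-\sum_{k\ne i}\sum_{l\ne i}\gamma_{ikl}w_ky_l+O(\cN).
\]
Both factors in each quadratic term belong to transversal fields. Lemma \ref{trace} and \eqref{err2} give $\iint\rho|Lz|\le C\delta a+C\delta^{1/2}a$. Also $|z-w_i|\le C\delta a$ by \eqref{area2}. Thus \eqref{dual} yields
\begin{equation}\label{amp}
\Big|\int\rho w_i\,dx\,(t_2)\Big|\le\frac1{\tau'}\iint\rho|w_i|+C\delta^{1/2}a .
\end{equation}

\textbf{Step 2. The energy flux.} Let $\psi$ be $\max(w_i,0)$ or $\min(w_i,0)$, and let $q$ be as in \eqref{flux}. By the choice of $b$,
\[
q-b\psi^2+\nu\px\psi^2=-\frac13\gamma_{iii}\psi^3+O\Big(a^2\sum_{k\ne i}|w_k|+a\,\cG\Big).
\]
By Lemma \ref{trace} and \eqref{err1}, the integral of the error against $\rho$ is at most $C\sqrt{\tau'}(a^2+\delta a^{3/2})$. This is at most $C$, since $a\le\delta^2$. The term $\gamma_{iii}\psi^3$ has a fixed sign, and $|\gamma_{iii}|\ge c$. So \eqref{traceid} and Lemma \ref{local}, applied to both choices of $\psi$, give
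\begin{equation}\label{cube}
\iint\rho|w_i|^3\le C .
\end{equation}

\textbf{Step 3. The primitive.} If $N<\infty$, \eqref{Zeq} reads
\[
LZ_i=\Big(\frac12\gamma_{iii}+O(a)\Big)w_i^2+O\Big(\sum_{k\ne i}\big(|w_iw_k|+w_k^2\big)+NT^{-1}+\cM\Big).
\]
We have $|Z_i|\le CN$. By \eqref{dual}, Young's inequality and Lemmas \ref{trace} and \ref{Zlem},
\begin{equation}\label{square}
\iint\rho\,w_i^2\le CN .
\end{equation}

Insert \eqref{cube} or \eqref{square} in \eqref{amp} by means of H\"older's inequality. Since $\rho(t_2)$ is an arbitrary smooth compactly supported probability density, the lemma follows.
\end{proof}

\begin{Lemma}[Entropy field]\label{entropy}
For system \eqref{NSF},
\[
\|w_0(T+\tau)\|_\infty\le C\delta a+C\min\big\{\tau^{-1/4},\,N\tau^{-1/2}\big\}.
\]
\end{Lemma}
\begin{proof}
\textbf{Step 1. A scalar equation.} Define $\hat\nu=\nu_{00}$ and $\alpha=\sum_{k=\pm}\lambda_k^{-1}\nu_{0k}\ell_k$, now evaluated at $U$. Then $\nabla s\,B-\alpha A=\hat\nu\,\nabla s$ at $U$. Since $\nabla s\,A=0$,
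\begin{equation}\label{seq}
s(U)_t=(\nabla s\,BU_x)_x+O(|U_x|^2).
\end{equation}
Moreover $(\alpha U_x)_t=(\alpha U_t)_x+O(|U_x||U_t|)$ and $U_t=-AU_x+O(|U_{xx}|+|U_x|^2)$. Hence $z=s(U)-s(U_+)+\alpha U_x$ satisfies
\[
z_t-(\hat\nu z_x)_x=F_x+G,\qquad |F|\le C(|U_{xx}|+|U_x|^2),\quad |G|\le C(|U_x|^2+|U_{xx}|^2).
\]
By Lemma \ref{area}, $\int_J\|F\|^2dt\le C\delta^2a^2$ and $\int_J\|G\|_\infty dt\le C\delta^2a$. The entropy of $U^r$ is constant, so
\[
|z-w_0|\le C(a^2+T^{-1/2}+|U_x|)\le C\delta a .
\]

Fix $x_0$. Let $\rho$ solve $\rho_t+(\hat\nu\rho_x)_x=0$ on $J$ with $\rho(T+\tau)=\chi(\cdot-x_0)$. It is a probability density at each time, and the energy identity gives $\int_J\|\rho_x\|^2dt\le C$. We have $\frac d{dt}\int\rho z=\int(\rho G-\rho_xF)$ and $|\px w_0|\le C\delta a$. Therefore
\begin{equation}\label{w0}
|w_0(T+\tau,x_0)|\le\Big|\int\rho w_0\,dx\,(t)\Big|+C\delta a\qquad\text{for all }t\in J .
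\end{equation}

\textbf{Step 2. Spreading of $\rho$.} By Aronson's theorem \cite{Ar}, the fundamental solution of a uniformly parabolic equation in divergence form has a Gaussian upper bound, with constants depending only on the bounds for the coefficient. Thus, for $t\in[T,T+\tau/2]$,
\[
\rho(t,x)\le C\tau^{-1/2}e^{-c(x-x_0)^2/\tau}.
\]
In particular $\|\rho(t)\|\le C\tau^{-1/4}$. With $\varpi=1+(x-x_0)^2/\tau$ we have
\[
-\frac d{dt}\int\varpi\rho^2+c\int\varpi\rho_x^2\le C\tau^{-1}\int\rho^2 .
\]
Integration over $[T,T+\tau/2]$ provides a time $t$ in this interval at which $\int\varpi\rho_x^2\le C\tau^{-3/2}$. Since $\int\varpi^{-1}dx=\pi\tau^{1/2}$, we get $\|\rho_x(t)\|_1\le C\tau^{-1/2}$. At this time
\[
\Big|\int\rho w_0\Big|\le\|\rho\|\|w_0\|\le C\tau^{-1/4},\qquad\Big|\int\rho w_0\Big|=\Big|\int(\rho\ell_0)_x\Phi\Big|\le CN\tau^{-1/2},
\]
the second bound holding when $N<\infty$. Now use \eqref{w0}.
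\end{proof}

\subsection{Decay Estimates}

\begin{prp}[Contraction]\label{halving}
There is $\delta>0$ with the following property. If $(a,T)$ is admissible and
\begin{equation}\label{thresh}
a\ge\delta^{-3/2}\min\big\{T^{-1/m},\,N^{(m-2)/2}T^{-1/2}\big\},
\end{equation}
then $\|\phi((1+\delta^2)T)\|_\infty\le a/2$.
\end{prp}
\begin{proof}
By \eqref{thresh}, $\tau\ge\delta^{-1}\min\{a^{-m},N^{m-2}a^{-2}\}$. In Lemma \ref{acoustic} we therefore have either $\tau'=\delta^{-1}a^{-3}$ or $\tau'=\tau\ge\delta^{-1}Na^{-2}$. In both cases $\|w_\pm(T+\tau)\|_\infty\le C\delta^{1/3}a$. For $m=4$, Lemma \ref{entropy} gives $\|w_0(T+\tau)\|_\infty\le C\delta^{1/4}a$. Since $\phi=\sum_jw_jr_j$ and $C$ does not depend on $\delta$, it suffices to take $\delta$ small.
\end{proof}

From now on $\delta$ is fixed, and constants may depend on it.

\begin{Lemma}\label{iter}
Let $\Lambda(t)>0$ be such that, for large $t$, $\Lambda$ decreases to zero, $t^{1/2}\Lambda(t)$ is nondecreasing, and $t\Lambda(t)^2\ge\ln t$. Suppose that for all large $T$
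\[
\Lambda(T)\ge\min\big\{T^{-1/m},\,N^{(m-2)/2}T^{-1/2}\big\}.
\]
Then $\|\phi(t)\|_\infty+\|U(t)-U^r(t)\|_\infty\le C\Lambda(t)$ for large $t$.
\end{Lemma}
\begin{proof}
Let $a=\max\{\fa(T/2),\delta^{-3/2}\Lambda(T)\}$. By \eqref{basic}, the pair $(a,T)$ is admissible for large $T$, and it satisfies \eqref{thresh}. Apply Proposition \ref{halving} for all $T\ge2t$. As $2(1+\delta^2)\le3$, we get
\[
\fa(3t)\le\tfrac12\fa(t)+C\Lambda(t)
\]
for large $t$. Since $\Lambda(t)\le\sqrt3\,\Lambda(3t)$,
\[
\frac{\fa(3t)}{\Lambda(3t)}\le\frac{\sqrt3}{2}\,\frac{\fa(t)}{\Lambda(t)}+C .
\]
Hence $\fa/\Lambda$ is bounded. Lemma \ref{wave}(i) completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
Apply Lemma \ref{iter} with $\Lambda(t)=t^{-1/m}$. On bounded time intervals the estimate follows from (H1).
\end{proof}

\section{Integrable Perturbations}

To use the second alternative in Lemma \ref{iter} we need a bound for $N$. The term $(D_i\ell_i)\Phi$ in \eqref{Zeq} has size $|\Phi|/t$, and Gr\"onwall's inequality would lose a power of $t$. We avoid this loss by using the direction in which characteristics cross the fans.

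\subsection{Weights for Strong Waves}

Let $F_-=[\xi_1,\xi_2]$ and $F_+=[\xi_3,\xi_4]$ be the ranges of $\xi$ in the two fans, so that $\xi_2<0<\xi_3$. A trivial fan is the single point $\lambda_\pm(U_\pm)$. Put
\[
\sigma_i(\xi)=\lambda_i(U^r(\xi))-\xi .
\]
The function $\sigma_\pm$ is Lipschitz, positive to the left of $F_\pm$, zero on $F_\pm$, and negative to the right of it. Also $\sigma_0=-\xi$. For $\varepsilon>0$, let $G_\pm$ be the closed $\varepsilon$-neighborhood of the \emph{opposite} fan $F_\mp$, and let $G_0=G_-\cup G_+$.

By Lemma \ref{wave}, $D_i\bar U=\sigma_i(\xi)\bar U_x+O(t^{-3/2})$. The derivative $\bar U_x$ vanishes unless $\xi$ is within $t^{-1/2}$ of a fan. Within that distance of $F_\pm$ we have $\sigma_\pm=O(t^{-1/2})$. So there is a constant $C_0$, independent of $\varepsilon$, such that for $t\ge\varepsilon^{-2}$
\begin{equation}\label{coupling}
|(D_i\ell_i)\Phi|\le\frac{C_0}{t}\,|\sigma_i(\xi)|\,\one_{G_i}(\xi)\sum_j|W_j|+Ct^{-3/2}|\Phi| .
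\end{equation}

\begin{Lemma}\label{weights}
There are $\varepsilon>0$ and smooth functions $\pi_i\ge1$ on $\R$, with compactly supported derivatives, such that
\begin{equation}\label{pi}
\sigma_i\pi_i'\ge C_0|\sigma_i|\,\one_{G_i}\sum_j\pi_j\qquad\text{for all }i .
\end{equation}
\end{Lemma}
\begin{proof}
Let $M$ be large and $\varepsilon=1/M$. We construct the weights on $\xi\le0$ so that all of them equal $M$ near $\xi=0$. The construction on $\xi\ge0$ is the mirror image.

Let $\pi_-$ be nondecreasing, equal to $1$ for $\xi\le\xi_2-\varepsilon$ and to $M$ for $\xi\ge\xi_2$. Then $\sigma_-\pi_-'\ge0$, which is \eqref{pi} for $i=-$ on $\xi\le0$. On $G_+=[\xi_1-\varepsilon,\xi_2+\varepsilon]$ solve
\[
\pi_+'=C_0(\pi_-+2\pi_+),\qquad \pi_+(\xi_1-\varepsilon)=2 .
\]
Since $\int_{G_+}\pi_-\,d\xi\le\xi_2-\xi_1+2$, the value $\pi_+(\xi_2+\varepsilon)$ is bounded independently of $M$. Fix $M$ larger than this bound and such that $\xi_2+\varepsilon<0$. Extend $\pi_+$ to a smooth nondecreasing function that equals $1$ near $-\infty$ and $M$ near $0$, and put $\pi_0=\pi_+$. Since $\sigma_0,\sigma_+\ge0$ on $\xi\le0$, \eqref{pi} holds there for $i=0$ and $i=+$.
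\end{proof}

\subsection{Growth of the Primitive}

\begin{Lemma}\label{growth}
Let $U_0-U_0^r\in L^1$, and suppose that $\|\phi(t)\|_\infty\le Ct^{-\beta}$ for some $\beta\in[\frac14,\frac13]$. Then
\[
\|\Phi(t)\|_\infty\le Ct^{(1-3\beta)/2}\ln t,\qquad t\ge2 .
\]
\end{Lemma}
\begin{proof}
For a suitable constant $C_1$ and all large $T$, the pair $(a,T)$ with $a=C_1T^{-\beta}$ is admissible. Since $\beta\ge\frac14$, we have $\Gamma\le C$ for every $J'\subset J$. Put
\[
\Theta=T^{(1-3\beta)/2}+aN,\qquad \cW(t)=1+\max_i\sup_x\frac{|W_i(t,x)|}{\pi_i(x/t)} .
\]
Then $\cW$ is comparable to $1+\|\Phi\|_\infty$.

\textbf{Step 1. Removing the nonlinear terms.} For each $i$, let $L_i$ be the operator \eqref{L} with
\[
b=\lambda_i+\tilde\gamma_{iii}w_i+2\sum_{k\ne i}\tilde\gamma_{iik}w_k .
\]
With this drift, all quadratic terms in \eqref{Zeq} that contain $w_i$ cancel:
\[
L_iZ_i=(D_i\ell_i)\Phi+O\Big(\sum_{k\ne i}w_k^2+\cM\Big).
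\]
Let $Y_i$ be the bounded solution of $L_iY_i=(D_i\ell_i)\Phi$ on $J$ with $Y_i(T)=Z_i(T)$. For $t\in J$, apply \eqref{dual} to $Z_i-Y_i$ on $J'=[T,t]$, with an arbitrary adjoint density. Lemmas \ref{trace} and \ref{Zlem} give $|Z_i-Y_i|\le C\Theta$. Hence $|W_i-Y_i|\le C\Theta$ on $J\times\R$. By \eqref{coupling} and $T^{-1/2}\le a$,
\begin{equation}\label{Yineq}
|L_iY_i|\le\frac{C_0}t|\sigma_i|\one_{G_i}\sum_j|Y_j|+\frac{C\Theta}{T}.
\end{equation}

\textbf{Step 2. A barrier.} We have $L_i[\pi_i(x/t)]=t^{-1}\sigma_i\pi_i'+O(a/T)$. For a large constant $C_2$, let $\mathsf y(t)$ solve
\[
\mathsf y'=C_2\,(a\mathsf y+\Theta)/T,\qquad \mathsf y(T)=\cW(T)+C_2\Theta .
\]
Let $\mathsf z(t)=\max_i\sup_x\max\{|Y_i|-\mathsf y\pi_i,0\}$. Then $\mathsf z(T)=0$. By \eqref{pi} and \eqref{Yineq},
\[
L_i(\pm Y_i-\mathsf y\pi_i)\le C\,\mathsf z(t)/T .
\]
The scalar maximum principle gives $\mathsf z(t)\le CT^{-1}\int_T^t\mathsf z$, so $\mathsf z\equiv0$ on $J$. Therefore
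\[
\sup_J\cW\le(1+Ca)\cW(T)+C\Theta .
\]
The term $aN$ in $\Theta$ is at most $Ca\sup_J\cW$ and can be absorbed. For large $T$ we obtain
\[
\sup_{[T,(1+\delta^2)T]}\cW\le(1+CT^{-\beta})\,\cW(T)+CT^{(1-3\beta)/2}.
\]
Iterate along $T_n=(1+\delta^2)^nT_0$. The product $\prod_n(1+CT_n^{-\beta})$ converges, and time $t$ is reached in $O(\ln t)$ steps. This proves the lemma.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
We first show that $\|\phi(t)\|_\infty\le Ct^{-1/3}$. For $m=3$ this follows from Theorem \ref{th1}. For $m=4$, Theorem \ref{th1} and Lemma \ref{growth} with $\beta=\frac14$ give $N\le CT^{1/8}\ln T\le CT^{1/6}$. Lemma \ref{iter} then applies with $\Lambda(t)=Ct^{-1/3}$.

Now Lemma \ref{growth} with $\beta=\frac13$ gives $N\le C\ln T$ in both cases. Lemma \ref{iter} with $\Lambda(t)=Ct^{-1/2}(\ln t)^{(m-2)/2}$ finishes the proof.
\end{proof}

\section{Appendix}

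\subsection{Uniform Regularity}\label{appreg}

\begin{proof}[\textbf{Proof of Lemma \ref{reg}}]
Strong solutions are unique, and the problem is locally well posed for $\px V_0\in H^3$ \cite{Ka83}. So it suffices to prove an a priori bound. By (H1) and (H2), $V$ stays in a compact set and $\|V_x\|\le C$. Let $1\le k\le4$, and suppose that $\|v_x\|_{H^{k-1}}\le C$ for all $t$. This is true for $k=1$.

\textbf{Step 1. Velocity and temperature.} Differentiate the equations for $\omega$ in \eqref{Veq} $k-1$ times, and multiply by $\px^{k+1}\omega$. This gives
\[
\frac d{dt}\|\px^k\omega\|^2+c\|\px^{k+1}\omega\|^2\le C\|\mathcal R\|^2 .
\]
Here $\mathcal R$ is a sum of monomials with bounded coefficients. Each has either order $k$, or order $k+1$ and at least two factors, one of them a derivative of $\omega$. With $X=1+\|\px^{k+1}\omega\|$, interpolation gives
\[
\|\px^j\omega\|\le CX^{(j-1)/k},\qquad\|\px^j\omega\|_\infty\le CX^{(j-1/2)/k},\qquad 1\le j\le k .
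\]
In each monomial, estimate the highest derivative of $v$ in $L^2$, or any one factor if $v$ does not occur. Estimate the other factors in $L^\infty$. The other derivatives of $v$ have order at most $k-1$, so they are bounded. We obtain $\|\mathcal R\|\le CX^{1-1/(2k)}$, and hence
\[
\frac d{dt}\|\px^k\omega\|^2+c\|\px^{k+1}\omega\|^2\le C .
\]
Since $\|\px^k\omega\|\le CX$, it follows that
\begin{equation}\label{omega}
\sup_{t\ge0}\Big(\|\omega_x(t)\|^2_{H^{k-1}}+\int_t^{t+1}\|\px^{k+1}\omega\|^2dt'\Big)<\infty .
\end{equation}

\textbf{Step 2. Volume.} Let $k\le3$ and $\zeta=\mu v_x/v-u$. Then $\zeta_t=p_x$, so
\[
\px^k\zeta_t=p_v\px^{k+1}v+p_\theta\px^{k+1}\theta+\cP_{k+1},\qquad \px^k\zeta=\frac\mu v\px^{k+1}v-\px^ku+\cP_{k+1}.
\]
The second remainder involves only $v$. Since $\|V_x\|_{H^{k-1}}\le C$, we have $\|\cP_{k+1}\|\le C(1+\|\px^{k+1}V\|^{1/2})$, with $v$ in place of $V$ for the second remainder. Using $p_v\le-c$, we get
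\[
\frac d{dt}\|\px^k\zeta\|^2+c\|\px^k\zeta\|^2\le C\big(1+\|\px^{k+1}\omega\|^2\big).
\]
By \eqref{omega}, $\|\px^k\zeta\|$ is bounded, and then so is $\|\px^{k+1}v\|$.

Induction on $k$ gives $\sup_t\|V_x\|_{H^3}<\infty$. Thus $\phi$ is bounded in $W^{3,\infty}$ for $t\ge1$. Interpolation with \eqref{basic} shows that $\|\phi\|_{W^{2,\infty}}\to0$. Together with Lemma \ref{wave}(i), this proves the second assertion.
\end{proof}

\subsection{Sharpness of the Exponents}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
In this proof $\lambda_i,\ell_i,r_i$ are evaluated at $U_+$. Let $L_n=2^n$ and $x_n=8^n$, and set
\[
\psi(x)=\sum_{n\ge n_0}a_n\,\chi\Big(\frac{x-x_n}{L_n}\Big)r_i,\qquad\chi_n(t,x)=\chi\Big(\frac{x-x_n-\lambda_it}{L_n}\Big).
\]
For (i) take $a_n=n^{-1}L_n^{-1/2}$, and for (ii) take $a_n=n^{-2}L_n^{-1}$. As $n_0\to\infty$, $\psi$ tends to zero in $H^4$ and in $H^4\cap L^1$, respectively. Let $U$ be a stable solution with datum $U_*+\psi$, and put $\varphi=U-U^r$. For large $n$ and $t\le L_n^2$ we have $U^r=U_+$ on the support of $\chi_n$. By (H2), $\int_0^{L_n^2}\|U_x\|^2dt\le Cn$.

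Let $\mathcal I_n(t)=\int\chi_n\ell_i\varphi\,dx$. Then $\mathcal I_n(0)\ge ca_nL_n$ and $|\mathcal I_n(t)|\le CL_n\|\varphi(t)\|_\infty$. Consequently, for $t_n\le L_n^2$ and large $n$,
\begin{equation}\label{persist}
\int_0^{t_n}|\mathcal I_n'|\,dt=o(a_nL_n)\quad\Longrightarrow\quad\|\varphi(t_n)\|_\infty\ge ca_n .
\end{equation}
By \eqref{cons},
\[
\mathcal I_n'=\int\px\chi_n\,\ell_i\big[f(U)-f(U_+)-A(U_+)\varphi-(B(U)-B(U_+))U_x\big]dx+\int\px^2\chi_n\,\ell_iB(U_+)\varphi\,dx .
\]
Hence
\begin{equation}\label{In}
|\mathcal I_n'|\le\frac C{L_n}\int_{{\rm supp}\,\chi_n}\big(|\varphi|^2+|U_x|^2+L_n^{-1}|\varphi|\big)dx .
\end{equation}

\textbf{Case 1. Part (i) for $m=3$.} Take $i=+$. By (H1), (H2) and \eqref{In}, $|\mathcal I_n'|\le C/L_n$. So \eqref{persist} applies with $t_n=n^{-2}L_n^{3/2}$. For $\beta>\frac13$ we have $t_n^\beta a_n\to\infty$.

\textbf{Case 2. Part (i) for $m=4$.} Take $i=0$, and replace $\ell_0\varphi$ by $s(U)-s(U_+)$ in the definition of $\mathcal I_n$. Then \eqref{persist} remains valid. By \eqref{seq},
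\[
|\mathcal I_n'|\le CL_n^{-1/2}\|U_x\|+C\|U_x\|^2 .
\]
For $t_n=n^{-4}L_n^2$, the integral over $[0,t_n]$ is at most $Cn^{-3/2}L_n^{1/2}+Cn=o(a_nL_n)$. For $\beta>\frac14$ we have $t_n^\beta a_n\to\infty$.

\textbf{Case 3. Part (ii).} Take $i=+$. Suppose that $\|\varphi(t)\|_\infty\le Ct^{-1/2-\varepsilon}$ for some $\varepsilon\in(0,\frac12)$. By \eqref{In},
\[
|\mathcal I_n'|\le C\min\{L_n^{-1},t^{-1-2\varepsilon}\}+CL_n^{-1}\big(\|U_x\|^2+t^{-1/2-\varepsilon}\big).
\]
The integral over $[0,L_n^2]$ is $O(L_n^{-\varepsilon})=o(n^{-2})$. Then \eqref{persist} gives $\|\varphi(L_n^2)\|_\infty\ge cn^{-2}L_n^{-1}$. This contradicts the assumed bound $CL_n^{-1-2\varepsilon}$.
\end{proof}

\end{document}
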